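\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Problem}[Prop]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{Pro-homotopy is balanced and shape is not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bimorphism, balanced category, pro-homotopy, shape}
\subjclass[2020]{55P55, 54C56, 18A20, 55U10}

\begin{abstract}
A category is balanced if all its bimorphisms, that is, morphisms which
are both monic and epic, are invertible. Let $H_0$ be the homotopy
category of pointed connected CW complexes. Dydak and Ruiz del Portal
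proved that a bimorphism of pro-$H_0$ is invertible if its target is
sequentially movable, and they asked whether pro-$H_0$ is balanced. We
prove that it is. We also prove that the shape category of pointed
connected spaces is not balanced: for a suitable metric continuum, the
continuous bijection from the wedge of countably many copies of it onto
their compact wedge is a shape bimorphism but not a shape equivalence.
This answers a second question of the same authors. Finally, we extend
their positive result on shape bimorphisms from suspensions to spaces of
finite cone length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isomorphism can be cancelled on either side of an equation. It is a
basic question about a category whether these two cancellation
properties suffice to recognize its isomorphisms.

\begin{Def}
A morphism $f$ of a category $C$ is a {\bf monomorphism} if $fu=fv$
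always implies $u=v$, an {\bf epimorphism} if $uf=vf$ always implies
$u=v$, and a {\bf bimorphism} if it has both properties. The category
$C$ is {\bf balanced} if all its bimorphisms are invertible.
\end{Def}

Dyer and Roitberg \cite{DyR} proved that the homotopy category $H_0$ of
pointed connected CW complexes is balanced, and Dydak \cite{D} found a
short proof. Dydak and Ruiz del Portal took up the corresponding
questions for pro-$H_0$ and for the shape category $Sh$ of pointed
connected topological spaces in \cite{DR1,DR2,DR3}.

\begin{Problem}[{\cite[Problem 8.1]{DR2}}]\label{P1}
Is pro-$H_0$ balanced?
\end{Problem}

\begin{Problem}[{\cite[Problem 9.8]{DR2}}]\label{P2}
Does every bimorphism of $Sh$ remain a bimorphism in pro-$H_0$?
\end{Problem}

They showed that a bimorphism $f:X\to Y$ of either category induces
isomorphisms of all homotopy pro-groups. The Whitehead Theorem fails in
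both categories, so further hypotheses were needed to invert $f$. In
\cite{DR1} this is done for towers with $Y$ movable. In
\cite[Theorem 8.4]{DR2} it is done in pro-$H_0$ when $Y$ is sequentially
movable or has finite deformation dimension. In
\cite[Theorem 9.7]{DR2} it is done in $Sh$ when $Y$ is sequentially
movable and one of $X$, $Y$ is a suspension. These are the strongest
positive results known to us. In the other direction, Mor\'on and Ruiz
del Portal \cite{MoP} showed that the shape category of pointed movable
metric continua is not balanced. There, a monomorphism is tested against
movable continua only.

Our main result, Theorem \ref{main}, solves Problem \ref{P1}:
\emph{every bimorphism of pro-$H_0$ is an isomorphism}. The proof
constructs the inverse directly. For a fibration $E\to B$, the
monomorphism condition supplies paths, in a suitable target space,
joining any two points of a fiber. These paths need not compose
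correctly, which prevents a factorization through $B$. The epimorphism
condition supplies, in each fiber, an alternating word
$x_0x_1^{-1}x_2\cdots x_{2n}$. We show that such a word determines a
natural correction of the paths, after which they do compose correctly.

Our second result, Theorem \ref{counter}, is that \emph{$Sh$ is not
balanced}. Hence Problem \ref{P2} has a negative answer. The example is
a strong epimorphism in the sense of \cite{DR2}. Theorem \ref{positive}
shows that there is no such example if $X$ or $Y$ has finite cone
length, which extends \cite[Theorem 9.7]{DR2}. The domain in our example
is not compact, and we do not decide whether the shape category of
pointed metric continua is balanced.

Section 3 contains the algebra behind the main theorem, Section 4
transfers it to fibrations, and Section 5 completes the proof. Sections
6 and 7 deal with shape.

\section{Review of pro-homotopy and shape}

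We use the notation of \cite{DR2}; see \cite{MS} for background. An
inverse system $X$ has a directed index set $I(X)$, bonding morphisms
$p(X)^\beta_\alpha:X_\beta\to X_\alpha$, and projections
$p(X)_\alpha:X\to X_\alpha$. Up to isomorphisms of its domain and
target, every morphism $f:X\to Y$ of pro-$H_0$ is a {\bf level
morphism}. This means that $I(X)=I(Y)$ and $f$ is induced by morphisms
$f_\alpha:X_\alpha\to Y_\alpha$ commuting with the bonding morphisms.

\begin{Def}[{see \cite[Proposition 3.7]{DR2}}]
A level morphism $f:X\to Y$ is a {\bf strong monomorphism}
(respectively, a {\bf strong epimorphism}) if for each $\alpha$ there is
$s_\alpha:Y\to X_\alpha$ with $s_\alpha f=p(X)_\alpha$ (respectively,
$f_\alpha s_\alpha=p(Y)_\alpha$).
\end{Def}

The following facts are Propositions 2.4, 2.7, 2.3 and Corollary 3.14 of
\cite{DR2}, applied to $H_0$.

\begin{Prop}\label{criteria}
Let $f:X\to Y$ be a level morphism of pro-$H_0$.
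\begin{enumerate}
\item[a.] $f$ is a monomorphism if and only if for each $\alpha$ there
is $\beta\ge\alpha$ such that
\begin{equation}\label{mono}
f_\beta u=f_\beta v\ \Longrightarrow\
p(X)^\beta_\alpha u=p(X)^\beta_\alpha v
\end{equation}
for all morphisms $u,v:P\to X_\beta$ of $H_0$.
\item[b.] $f$ is an epimorphism if and only if for each $\beta$ there is
$\gamma\ge\beta$ such that
\begin{equation}\label{epi}
uf_\beta=vf_\beta\ \Longrightarrow\
u\,p(Y)^\gamma_\beta=v\,p(Y)^\gamma_\beta
\end{equation}
for all morphisms $u,v:Y_\beta\to P$ of $H_0$.
\item[c.] $f$ is an isomorphism if and only if for each $\beta$ there
are $\gamma\ge\beta$ and $r:Y_\gamma\to X_\beta$ with
$rf_\gamma=p(X)^\gamma_\beta$ and $f_\beta r=p(Y)^\gamma_\beta$.
\item[d.] If $f$ is a strong monomorphism and an epimorphism, then it is
an isomorphism.
\end{enumerate}
\end{Prop}

A shape morphism $u:Z\to X$ assigns to each pointed homotopy class
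$h:X\to K$, $K\in Ob(H_0)$, a pointed homotopy class $hu:Z\to K$,
naturally in $K$, and it is determined by this assignment. Replacing
spaces by their shape systems makes $Sh$ a full subcategory of
pro-$H_0$. An inverse sequence of finite pointed CW complexes and
pointed maps is a shape system of its inverse limit
\cite[Chapter I, \S5]{MS}.

An inverse system $Y$ is {\bf sequentially movable} if for every
increasing sequence $s$ in $I(Y)$ there are $\beta\ge s(1)$ and a
morphism from $Y_\beta$ to the tower $(Y_{s(n)})_n$ whose first
component is $p(Y)^\beta_{s(1)}$. The next result is needed only in
Theorem \ref{positive}.

\begin{Prop}[{\cite[Proposition 9.3, Theorems 9.4 and 7.2]{DR2}}]
\label{shapefacts}
Let $f:X\to Y$ be a bimorphism of $Sh$, represented by a level morphism
of shape systems.
\begin{enumerate}
\item[a.] For each $\alpha$ there is $\beta\ge\alpha$ such that
\eqref{mono} holds whenever $P$ is the suspension of a pointed CW
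complex.
\item[b.] If $Y$ is sequentially movable, then $f$ is a strong
epimorphism.
\end{enumerate}
\end{Prop}

\section{Alternating words and free groupoids}

Let $S$ be a set. A sequence $\x=(x_0,\dots,x_m)$ in $S$ determines the
element
\[
[\x]=x_0x_1^{-1}x_2x_3^{-1}\cdots x_m^{(-1)^m}
\]
of the free group on $S$. Let $W^0(S)$ (respectively, $W^1(S)$) be the
set of elements determined by sequences with an even (respectively, odd)
number of entries; the empty sequence is allowed. Both are functors of
$S$. The set $W^0(S)$ is a group, and for every $x\in S$ the function
$w\mapsto wx$ is a bijection from $W^0(S)$ to $W^1(S)$.

Let $\Pi(S)$ be the free groupoid with object set $S$ and one generator
$e_{xy}:x\to y$ for each $(x,y)\in S\times S$. We compose its arrows
from left to right. A function $\phi:S\to S'$ induces a functor
$\Pi(S)\to\Pi(S')$, also denoted by $\phi$.

\begin{Def}
A {\bf splitting} on $S$ is a family $c$ of arrows $c(x,y):x\to y$ of
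$\Pi(S)$, $x,y\in S$, such that $c(x,y)c(y,z)=c(x,z)$ for all $x,y,z$.
Splittings $c$ on $S$ and $c'$ on $S'$ are {\bf $\phi$-related} if
$\phi(c(x,y))=c'(\phi x,\phi y)$ for all $x,y\in S$.
\end{Def}

A point $a\in S$ gives the splitting $k_a(x,y)=e_{ax}^{-1}e_{ay}$. It
also gives a ternary operation on splittings:
\[
m_a(c_1,c_2,c_3)(x,y)=d(x)^{-1}d(y),\qquad
d(x)=c_1(a,x)\,c_2(a,x)^{-1}c_3(a,x).
\]
Every splitting satisfies $c(a,x)^{-1}c(a,y)=c(x,y)$, so $m_a$ obeys the
Mal'cev identities
\begin{equation}\label{malcev}
m_a(c,c,c')=c'=m_a(c',c,c).
\end{equation}
Notice that $k_a$ and $k_{\phi a}$ are $\phi$-related, and that $m_a$
and $m_{\phi a}$ take $\phi$-related arguments to $\phi$-related values.

\begin{Prop}\label{words}
One can assign a splitting $c_w$ on $S$ to every set $S$ and every
$w\in W^1(S)$ so that $c_w$ and $c_{\phi w}$ are $\phi$-related for all
functions $\phi:S\to S'$.
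\end{Prop}

The difficulty is that $\phi$ may create cancellations in $w$, so the
first letter of $w$, for instance, is not natural. We use an induction
modeled on Moore's proof that simplicial groups are Kan complexes
\cite[\S17]{May}.

\begin{proof}
Let $\x=(x_0,\dots,x_{2n})$ and $1\le i\le 2n$. Write $\partial_i\x$ for
the sequence obtained by deleting the entries $x_{i-1}$ and $x_i$, and
$\rho_i\x$ for the sequence obtained by replacing the entry $x_i$ with
$x_{i-1}$. Then $[\rho_i\x]=[\partial_i\x]$. By induction on $n$ we
construct splittings $t(\x)$ such that
\begin{equation}\label{cancel}
t(\x)=t(\partial_j\x)\quad\text{whenever }x_{j-1}=x_j.
\end{equation}
Repeated deletion of equal neighbors leads to the reduced word of
$[\x]$. Therefore, once \eqref{cancel} is known for all sequences up to
a given length, $t(\x)$ depends only on $[\x]$ for those sequences.

For $n=0$ put $t(x_0)=k_{x_0}$. For $n\ge1$ put $t_0(\x)=k_{x_0}$ and
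\[
t_i(\x)=m_{x_0}\bigl(t_{i-1}(\x),\ t_{i-1}(\rho_i\x),\
t(\partial_i\x)\bigr),\qquad 1\le i\le 2n.
\]

Claim. If $1\le j\le i$ and $x_{j-1}=x_j$, then
$t_i(\x)=t(\partial_j\x)$.

Proof of Claim. We use induction on $i$. If $j=i$, then $\rho_i\x=\x$.
The first two arguments of $m_{x_0}$ coincide, and \eqref{malcev} gives
$t_i(\x)=t(\partial_i\x)$. If $j<i$, then $\rho_i$ does not change the
entries in positions $j-1$ and $j$. Hence
\[
t_{i-1}(\x)=t(\partial_j\x),\qquad
t_{i-1}(\rho_i\x)=t(\partial_j\rho_i\x).
\]
The sequences $\partial_j\rho_i\x$ and $\partial_i\x$ are shorter than
$\x$, and $[\partial_j\rho_i\x]=[\rho_i\x]=[\partial_i\x]$. Thus the
last two arguments of $m_{x_0}$ coincide, and \eqref{malcev} gives
$t_i(\x)=t_{i-1}(\x)=t(\partial_j\x)$. This proves the Claim.

Now $t(\x)=t_{2n}(\x)$ satisfies \eqref{cancel}, which completes the
induction on $n$. Define $c_{[\x]}=t(\x)$. The operations $\rho_i$ and
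$\partial_i$ commute with every function $\phi$, so the recursive
formulas show that $t(\x)$ and $t(\phi\x)$ are $\phi$-related.
\end{proof}

\section{A factorization theorem for fibrations}

In this section all maps and homotopies are free. We use the same symbol
for a simplicial set and its realization. Recall that realization
preserves fiber products (formed in compactly generated spaces) and
takes Kan fibrations to Serre fibrations \cite[Chapter I]{GJ}.

Fix a simplicial {\bf bundle} $p:E\to B$ with non-empty fiber $F$. That
is, the pull-back of $p$ along any simplex $\Delta^n\to B$ is isomorphic
over $\Delta^n$ to $\Delta^n\times F$. Let
\[
D=B\cup(E\times\Delta^1)\cup B,\qquad
J=E\cup\bigl((E\times_BE)\times\Delta^1\bigr).
\]
Both ends of the cylinder in $D$ are attached by $p$, one to each copy
of $B$. The ends of the cylinder in $J$ are attached by $\pr_1$ and
$\pr_2$. Let $i_0,i_1:B\to D$ and $\iota:E\to J$ be the inclusions.

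\begin{Def}
For $b\in B_n$ let $E_b$ be the set of $n$-simplices of $E$ lying over
$b$. Given a functor $\Phi$ from sets to simplicial sets, let $\Phi_B$
be the diagonal of the bisimplicial set
\[
[n]\mapsto\coprod_{b\in B_n}\Phi(E_b),
\]
in which a simplicial operator $\theta$ acts through the functions
$\theta^*:E_b\to E_{\theta^*b}$. It is a simplicial set over $B$.
Sets are regarded here as discrete simplicial sets.
\end{Def}

The functor $S\mapsto S$ yields $E$. The construction commutes with
pull-backs along maps into $B$, preserves push-outs of functors, and
takes products of functors to fiber products over $B$. If a natural
transformation $\Phi\to\Psi$ is a weak equivalence on every non-empty
set, then $\Phi_B\to\Psi_B$ is a weak equivalence, because it is the
diagonal of a levelwise weak equivalence \cite[Chapter IV, \S1]{GJ}.

We apply this first to $W^0$ and $W^1$. The result is an unpointed,
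fiberwise form of Milnor's free group construction \cite{Mi}.

\begin{Lem}\label{lift}
Let $L$ be a CW complex and let $q:L\to B$ satisfy $i_0q\simeq i_1q$.
Then $q$ lifts to a map $\lambda:L\to W^1_B$.
\end{Lem}

\begin{proof}
The map $W^0_B\to B$ is a bundle whose fiber is the simplicial group
$[n]\mapsto W^0(F_n)$. Simplicial groups are Kan complexes, so this map
is a Kan fibration. Let $T$ be the double mapping cylinder of
\[
W^0_B\longleftarrow W^0_B\times_BE\longrightarrow W^1_B,
\]
where the left map is $(w,x)\mapsto w$ and the right map is
$(w,x)\mapsto wx$. There is an evident commutative square
\[
\begin{CD}
(W^0_B\times_BE)\times\Delta^1 @>>> T\\
@VVV @VVV\\
E\times\Delta^1 @>>> D.
\end{CD}
\]
It is a pull-back. Indeed, over a simplex $(x,\tau)$ with $x\in E_b$,
the map of fibers is the identity of $W^0(E_b)$ unless $\tau$ is
constant at $1$. In that case it is the bijection
$W^0(E_b)\to W^1(E_b)$, $w\mapsto wx$.

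The left vertical map is a pull-back of $W^0_B\to B$, and every simplex
of $D$ lifts to $E\times\Delta^1$. Therefore $T\to D$ is a Kan
fibration. Its restrictions over $i_0(B)$ and $i_1(B)$ are $W^0_B$ and
$W^1_B$. The empty word is a section of $W^0_B$, so $i_0q$ lifts to $T$.
By homotopy lifting, so does $i_1q$.
\end{proof}

\begin{Lem}\label{sigma}
There is a map $\sigma:W^1_B\to J$ such that
$\sigma\circ\pr_1\simeq\iota\circ\pr_2$ as maps $W^1_B\times_BE\to J$.
\end{Lem}

\begin{proof}
Let $\Gamma(S)$ be the graph obtained by attaching
$S\times S\times\Delta^1$ to $S$ along the two projections, so that
$\Gamma_B=J$. Let $N(S)$ be the nerve of $\Pi(S)$. The natural map
$\Gamma(S)\to N(S)$ is a weak equivalence, since both sides are
aspherical and have fundamental groupoid $\Pi(S)$ on the vertex set $S$.
Let $C(S)$ be the nerve of the groupoid with object set $S$ and exactly
one arrow from any object to any other. It is contractible if
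$S\ne\emptyset$.

A splitting is a functor from the latter groupoid to $\Pi(S)$ which is
the identity on objects. Thus Proposition \ref{words} gives a natural
map $W^1(S)\times C(S)\to N(S)$ which restricts on vertices to the
projection $W^1(S)\times S\to S$. We obtain a commutative square
\[
\begin{CD}
W^1_B\times_BE @>{\iota\circ\pr_2}>> J\\
@VVV @VV{\kappa}V\\
W^1_B\times_BC_B @>{c}>> N_B.
\end{CD}
\]
Both $\kappa$ and the projection $\pi:W^1_B\times_BC_B\to W^1_B$ are
weak equivalences, so their realizations have homotopy inverses. The
left vertical map followed by $\pi$ is $\pr_1$. Put
$\sigma=\kappa^{-1}\circ c\circ\pi^{-1}$.
\end{proof}

\begin{Thm}\label{factor}
Suppose
\[
\begin{CD}
K @>{h}>> E @>{g}>> Q\\
@V{f}VV @VV{p}V @.\\
L @>{q}>> B @.
\end{CD}
\]
is a homotopy commutative diagram of CW complexes. If
$i_0q\simeq i_1q:L\to D$ and $g\circ\pr_1\simeq g\circ\pr_2:E\times_BE\to Q$,
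then there is $r:L\to Q$ with $rf\simeq gh$.
\end{Thm}

\begin{proof}
By homotopy lifting we may assume $ph=qf$. Take $\lambda$ from Lemma
\ref{lift}. Then $(\lambda f,h)$ is a map $K\to W^1_B\times_BE$, and
Lemma \ref{sigma} gives $\sigma\lambda f\simeq\iota h$. A homotopy from
$g\circ\pr_1$ to $g\circ\pr_2$ extends $g$ to $\bar g:J\to Q$. Put
$r=\bar g\sigma\lambda$.
\end{proof}

\begin{Rem}
The condition on $g$ is known in homotopy type theory as weak constancy
on the fibers, and $\Gamma$ is the one-step truncation of \cite{vD}.
Weak constancy alone does not yield a factorization; see
\cite[\S5]{KECA}. The space $J$ is a variant of the fiberwise join of
$E$ with itself. If $p$ is an epimorphism in the stronger, homotopy
coherent sense, that is, an acyclic map, then that join is equivalent to
$B$; see \cite[\S2]{BJR}. Theorem \ref{factor} requires only the two
homotopies in its statement, with no coherence conditions.
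\end{Rem}

\section{Bimorphisms in pro-homotopy}

We can now solve Problem \ref{P1}.

\begin{Thm}\label{main}
Every bimorphism $f:X\to Y$ of pro-$H_0$ is an isomorphism.
\end{Thm}

\begin{proof}
We may assume that $f$ is a level morphism.

Special Case: each $\pi_1(f_\beta)$ is surjective.

Given $\alpha$, choose $\beta\ge\alpha$ satisfying \eqref{mono} and then
$\gamma\ge\beta$ satisfying \eqref{epi}. Factor the map of singular
complexes induced by $f_\beta$ into a weak equivalence and a Kan
fibration, and retract that fibration fiberwise onto a minimal one. A
minimal fibration over a connected base is a bundle
\cite[\S\S10--11]{May}. Thus, up to pointed homotopy equivalences,
$f_\beta$ is a bundle $p:E\to B$ with a base vertex $e_0\in E$. We check
the hypotheses of Theorem \ref{factor} for the diagram
\[
\begin{CD}
X_\gamma @>{h}>> E @>{g}>> X_\alpha\\
@V{f_\gamma}VV @VV{p}V @.\\
Y_\gamma @>{q}>> B, @.
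\end{CD}
\]
in which $g$, $h$, $q$ are pointed maps representing the bonding
morphisms.

The fiber of $p$ is connected because $E$ is connected and $\pi_1(p)$ is
surjective. Hence $E\times_BE$, pointed by $(e_0,e_0)$, is an object of
$H_0$. Since $p\circ\pr_1=p\circ\pr_2$, condition \eqref{mono} gives
$g\circ\pr_1\simeq g\circ\pr_2$.

Let $\delta:D\to D'$ collapse the segment $\{e_0\}\times\Delta^1$. The
maps $\delta i_0p$ and $\delta i_1p$ are pointed homotopic, so
\eqref{epi} gives $\delta i_0q\simeq\delta i_1q$. As $\delta$ is a
homotopy equivalence, $i_0q$ and $i_1q$ are freely homotopic.

Theorem \ref{factor} provides $r:Y_\gamma\to X_\alpha$ and a free
homotopy from $rf_\gamma$ to $gh$. The track $\omega$ of the base point
runs from $r(*)$ to $*$. By homotopy extension, deform $r$ along
$\omega$ to a pointed map $r'$. The resulting homotopy from $r'f_\gamma$
to $gh$ has null-homotopic track $\omega^{-1}\omega$, so
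$r'f_\gamma=p(X)^\gamma_\alpha$ in $H_0$. Therefore $f$ is a strong
monomorphism, and it is an isomorphism by Proposition \ref{criteria}d.

General Case. Let $G_\beta$ be the image of $\pi_1(f_\beta)$ and let
$\kappa_\beta:\hat Y_\beta\to Y_\beta$ be the corresponding pointed
connected covering. A morphism $P\to Y_\beta$ of $H_0$ lifts to
$\hat Y_\beta$ if and only if it sends $\pi_1(P)$ into $G_\beta$, and
the lift is then unique. Consequently the $\hat Y_\beta$ form an inverse
system $\hat Y$, and $f=\kappa\hat f$ for level morphisms
$\hat f:X\to\hat Y$ and $\kappa:\hat Y\to Y$.

Given $\beta$, choose $\gamma$ satisfying \eqref{epi}, and put
$\pi=\pi_1(Y_\beta)$. The two inclusions of $\pi$ into
$\pi*_{G_\beta}\pi$ define morphisms
$u,v:Y_\beta\to K(\pi*_{G_\beta}\pi,1)$ with $uf_\beta=vf_\beta$. These
inclusions agree only on $G_\beta$. By \eqref{epi},
$p(Y)^\gamma_\beta$ therefore sends $\pi_1(Y_\gamma)$ into $G_\beta$,
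and it lifts to $r:Y_\gamma\to\hat Y_\beta$. Uniqueness of lifts gives
$r\kappa_\gamma=p(\hat Y)^\gamma_\beta$. By Proposition \ref{criteria}c,
$\kappa$ is an isomorphism. Thus $\hat f$ is a bimorphism, and the
Special Case applies to it.
\end{proof}

\begin{Cor}
The category $\mathrm{tow}(H_0)$ of towers in $H_0$ is balanced.
\end{Cor}

\begin{proof}
It is a full subcategory of pro-$H_0$, and its bimorphisms are
bimorphisms of pro-$H_0$ by \cite[Corollary 2.12]{DR2}.
\end{proof}

\section{Maps which vanish on loops}

From now on all maps and homotopies are pointed. This section prepares
the example in $Sh$.

\begin{Def}
A map $g:K\to L$ is {\bf loop-trivial} if
$\Omega g:\Omega K\to\Omega L$ is null-homotopic.
\end{Def}

Finite products of loop-trivial maps are loop-trivial, and so is any
composition with a loop-trivial factor. The quotient map
$K\times K\to K\wedge K$ is loop-trivial. Indeed, reparametrization
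deforms a loop $(\omega_1,\omega_2)$, continuously in $\omega_1$ and
$\omega_2$, to the concatenation of $(\omega_1,*)$ and $(*,\omega_2)$,
which lies in $K\vee K$.

The use of periodic maps of Moore spaces to build continua of
non-trivial shape goes back to Kahn \cite{K} and Taylor \cite{T}. We
combine it with the quotient map above.

\begin{Prop}\label{continuum}
There is an inverse sequence $A_0\leftarrow A_1\leftarrow\cdots$ of
finite pointed connected CW complexes with loop-trivial bonding maps
such that the projection $A\to A_0$ of its inverse limit $A$ is not
null-homotopic.
\end{Prop}

\begin{proof}
Let $M=S^8\cup_3e^9$ and let $K_*$ denote complex $K$-homology. The
group $\tilde K_0(M)\cong\mathbb Z/3$ is generated by the image $e$ of
the fundamental class $[S^8]$. By \cite[Theorem 1.7]{A} there is a
stable map $\Sigma^4M\to M$ which induces an isomorphism in complex
$K$-theory, hence also in $K$-homology. Since $M$ is $7$-connected and
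$\dim\Sigma^4M=13$, the Freudenthal Theorem shows that it is represented
by an actual map $a:\Sigma^4M\to M$.

We have $\pi_{16}(\Sigma^8M)=\mathbb Z/3$ and $\pi_{17}(\Sigma^8M)=0$,
so three times the identity of $\Sigma^8M$ is null-homotopic. The
mapping cone of that map is $M\wedge M$. Hence there is a retraction
$\mu:M\wedge M\to S^8\wedge M$. Let $\phi$ be the composition
\[
M\times M\longrightarrow M\wedge M\xrightarrow{\ \mu\ }\Sigma^8M
\xrightarrow{\ \Sigma^4a\ }\Sigma^4M\xrightarrow{\ a\ }M.
\]
It is loop-trivial. The class $e\wedge e$ is the image of the generator
$[S^8]\wedge e$ of $\tilde K_0(S^8\wedge M)$, so $\mu$ sends it back to
that generator. Therefore $\phi_*(e\times e)=\pm e$.

Let $A_n$ be the product of $2^n$ copies of $M$, and let
$A_{n+1}\to A_n$ be the product of $2^n$ copies of $\phi$. These maps
are loop-trivial. By naturality of the cross product, $A_n\to A_0$ sends
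$e\times\dots\times e$ to $\pm e$. Thus none of the maps $A_n\to A_0$ is
null-homotopic. As $(A_n)$ is a shape system of $A$, neither is
$A\to A_0$.
\end{proof}

The next lemma says that, after a loop-trivial map is applied to each
summand, a map into a wedge is determined by its coordinates. Wedges
have the weak topology, and $\pi_k$ denotes the retraction of a wedge
onto its $k$-th summand.

\begin{Lem}\label{wedge}
Let $g_k:K_k\to L_k$, $k\ge1$, be loop-trivial maps of finite pointed CW
complexes, and let $g=\bigvee_kg_k$. Let $Z$ be any pointed topological
space. If $u,v:Z\to\bigvee_kK_k$ satisfy $\pi_ku\simeq\pi_kv$ for every
$k$, then $gu\simeq gv$.
\end{Lem}

\begin{proof}
Choose $c_k:K_k\to K_k$, homotopic to the identity, which sends an open
neighborhood $U_k$ of $*$ to $*$. Choose $\tau_k:K_k\to[0,1]$ equal to
$0$ near $*$ and to $1$ outside $U_k$. Put
\[
u_k=c_k\pi_ku,\quad v_k=c_k\pi_kv,\quad
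a_k=\tau_k\pi_ku,\quad b_k=\tau_k\pi_kv,\quad m_k=\max(a_k,b_k).
\]
Then $u_k(z)=*$ if $a_k(z)<1$, and $v_k(z)=*$ if $b_k(z)<1$. The sets
$\{a_k>0\}$ are pairwise disjoint. They form a locally finite family in
$Z$, because the sets $\{\tau_k\pi_k>0\}$ form one in $\bigvee_kK_k$.
The same holds for the sets $\{b_k>0\}$.

We first make the homotopies of the coordinates stationary outside these
sets. Regard a homotopy from $u_k$ to $v_k$ as a map $H_k$ from $Z$ to
the space of paths in $K_k$. On $\{m_k<1\}$ it takes values in
$\Omega K_k$. Let $N_k:\Omega K_k\times[0,1]\to\Omega L_k$ be a homotopy
from the constant map to $\Omega g_k$, and define
\[
G_k(z)=
\begin{cases}
N_k\bigl(H_k(z),\min(1,2m_k(z))\bigr)&\text{if }m_k(z)<1,\\
g_k\circ H_k(z)&\text{if }m_k(z)>1/2.
\end{cases}
\]
The formulas agree on the overlap. Thus $G_k(z)$ is a path from
$g_ku_k(z)$ to $g_kv_k(z)$ which depends continuously on $z$ and is
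constant at $*$ when $m_k(z)=0$.

Next we arrange that only one coordinate moves at a time. Define
$\bar G_k:Z\times[0,1]\to L_k$ by letting $\bar G_k(z,\cdot)$ traverse
$G_k(z)$, linearly reparametrized, during the interval
\[
\Bigl[\frac{1-a_k(z)}2,\ \frac{1+b_k(z)}2\Bigr],
\]
and rest at the appropriate endpoint before and after it. The interval
degenerates only if $m_k(z)=0$. In that case the paths $G_k(z')$ are
uniformly close to $*$ for $z'$ near $z$. Hence $\bar G_k$ is
continuous.

For $t\le1/2$ we have $\bar G_k(z,t)=*$ unless $a_k(z)>0$. For
$t\ge1/2$ we have $\bar G_k(z,t)=*$ unless $b_k(z)>0$. So at each point
$(z,t)$ at most one of the maps $\bar G_k$ differs from $*$, and locally
all but finitely many of them are constant at $*$. They are therefore
the coordinates of a continuous map $Z\times[0,1]\to\bigvee_kL_k$. It is
a pointed homotopy from $gcu$ to $gcv$, where $c=\bigvee_kc_k$ is
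homotopic to the identity.
\end{proof}

\section{Bimorphisms in the shape category}

Let $A$ be the pointed metric continuum of Proposition \ref{continuum},
with projections $p_n:A\to A_n$. Let $\bigvee A$ be the wedge of
countably many copies of $A$, with the weak topology. Let
$\widetilde{\bigvee}A$ be their {\bf compact wedge}, that is, the
subspace of $\prod_{k\ge1}A$ consisting of the points with at most one
coordinate different from $*$. It is a metric continuum.

\begin{Thm}\label{counter}
The natural continuous bijection $f:\bigvee A\to\widetilde{\bigvee}A$ is
a bimorphism of $Sh$ and a strong epimorphism of pro-$H_0$, but it is
not a shape equivalence. In particular, $Sh$ is not balanced.
\end{Thm}

\begin{proof}
Write $X=\bigvee A$ and $Y=\widetilde{\bigvee}A$. Let $j_n:Y\to X$ be
the identity on the first $n$ copies of $A$ and constant on the others.
It is continuous. The space $Y$ is the inverse limit of the finite
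complexes $Y_m=\bigvee_{k\le m}A_m$, and the projection $Y\to Y_m$ is
unchanged by precomposition with $fj_n$ if $n\ge m$. Therefore every map
$h:Y\to K\in Ob(H_0)$ satisfies
\begin{equation}\label{tail}
h\simeq hfj_n\quad\text{for all sufficiently large }n.
\end{equation}

Claim 1. $f$ is an epimorphism of $Sh$ and a strong epimorphism.

If $h,h':Y\to K\in Ob(H_0)$ and $hf\simeq h'f$, then $h\simeq h'$ by
\eqref{tail}. Shape morphisms are determined by their compositions with
maps to objects of $H_0$, so $f$ is an epimorphism of $Sh$. For a level
representative of $f$, \eqref{tail} gives
$f_\alpha\,p(X)_\alpha j_n=p(Y)_\alpha fj_n=p(Y)_\alpha$ for large $n$.
Thus $f$ is a strong epimorphism.

Claim 2. $f$ is a monomorphism of $Sh$.

For a sequence $\nu=(\nu_k)$ of non-negative integers let
\[
p_\nu=\bigvee_kp_{\nu_k}:X\to\bigvee_kA_{\nu_k}.
\]
Every map $A\to K\in Ob(H_0)$ factors up to homotopy through some $p_n$.
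Since $X$ has the weak topology, every map $X\to K$ factors up to
homotopy through some $p_\nu$. Let $u,v:Z\to X$ be shape morphisms with
$fu=fv$. It suffices to show that $p_\nu u=p_\nu v$ for every $\nu$.

Put $\nu'=(\nu_k+1)$. Both $p_{\nu'}u$ and $p_{\nu'}v$ are homotopy
classes of maps $Z\to\bigvee_kA_{\nu_k+1}$. Each map $\pi_kp_{\nu'}$
factors through $f$, by way of the $k$-th coordinate $Y\to A$. Hence
$\pi_kp_{\nu'}u=\pi_kp_{\nu'}v$ for all $k$. Lemma \ref{wedge}, applied
to the bonding maps $A_{\nu_k+1}\to A_{\nu_k}$, gives
$p_\nu u=p_\nu v$.

Claim 3. $f$ is not a shape equivalence.

Otherwise, for $\nu=(0,0,\dots)$, we would have $p_\nu\simeq hf$ for
some map $h:Y\to\bigvee_kA_0$. By \eqref{tail}, $p_\nu\simeq hfj_nf$ for
some $n$, and the latter map is constant on the $(n+1)$-st copy of $A$.
Restricting to that copy and composing with $\pi_{n+1}$, we find that
$p_0:A\to A_0$ is null-homotopic. This contradicts Proposition
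\ref{continuum}.
\end{proof}

\begin{Cor}
There is a bimorphism of $Sh$ which is not a monomorphism of pro-$H_0$.
\end{Cor}

\begin{proof}
The morphism $f$ of Theorem \ref{counter} is an epimorphism of pro-$H_0$
by \eqref{tail}, and it is not invertible. Apply Theorem \ref{main}.
\end{proof}

We end with a finiteness condition which excludes such examples.

\begin{Def}
A pointed CW complex $P$ has {\bf cone length at most $k$} if it has a
filtration $*=P_0\subset\dots\subset P_k=P$ in which each $P_j$ is the
reduced mapping cone of a cellular map $R_j\to P_{j-1}$ of pointed CW
complexes. An object $Z$ of $Sh$ has {\bf finite cone length} if, for
some $k$, every map $Z\to K\in Ob(H_0)$ factors up to homotopy through a
complex of cone length at most $k$.
\end{Def}

Suspensions have this property, since a map from a suspension to $K$
factors through $\Sigma\Omega K$. So do spaces with a shape system
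consisting of complexes of bounded dimension.

\begin{Thm}\label{positive}
Let $f:X\to Y$ be a bimorphism of $Sh$. Suppose that $Y$ is sequentially
movable or, more generally, that $f$ is a strong epimorphism. Then $f$
is an isomorphism in each of the following cases:
\begin{enumerate}
\item[1.] $X$ has finite cone length.
\item[2.] $Y$ has finite cone length.
\end{enumerate}
\end{Thm}

\begin{proof}
Represent $f$ by a level morphism. By Proposition \ref{shapefacts}b it
is a strong epimorphism under either hypothesis. Choose
$s_\alpha:Y\to X_\alpha$ with $f_\alpha s_\alpha=p(Y)_\alpha$. Passing
to a representative of $s_\alpha$, we see that $p(Y)^\beta_\alpha$
factors through $f_\alpha$ for some $\beta\ge\alpha$.

Claim. For each $\alpha$ and $k$ there is $\beta\ge\alpha$ such that
\eqref{mono} holds for all complexes $P$ of cone length at most $k$.

Proof of Claim. Choose
$\alpha=\alpha_0\le\alpha_1\le\dots\le\alpha_{2k}=\beta$, and write
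$f_i:X_i\to Y_i$ for $f_{\alpha_i}$. We make the choices so that
$Y_{2i+1}\to Y_{2i}$ factors through $f_{2i}$, and so that the pair
$\alpha_{2i+1}\le\alpha_{2i+2}$ is as in Proposition \ref{shapefacts}a.
Replace each $f_i$ by a fibration, with fiber $F_i$, and use homotopy
lifting to make this finite ladder commute strictly.

Let $d:\Sigma R\to F_{2i+2}$ be a map, where $R$ is a pointed CW
complex. It becomes constant in $Y_{2i+2}$, hence null-homotopic in
$X_{2i+1}$. Its image in $F_{2i+1}$ therefore factors up to homotopy
through the connecting map $\Omega Y_{2i+1}\to F_{2i+1}$. By naturality,
the composition $\Omega Y_{2i+1}\to F_{2i+1}\to F_{2i}$ factors up to
homotopy through $\Omega X_{2i}\to\Omega Y_{2i}\to F_{2i}$, which is
null-homotopic. Thus $d$ becomes null-homotopic in $F_{2i}$.

Now let $u,v:P\to X_{2k}$ satisfy $f_{2k}u\simeq f_{2k}v$. We may assume
that they are lifts of the same map. Suppose their images in $X_{2i+2}$
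agree on $P_{j-1}$. The fibration pulled back to the cone on $R_j$ is
fiber homotopy trivial, so the two lifts over that cone define a
difference map $\Sigma R_j\to F_{2i+2}$. It becomes null-homotopic in
$F_{2i}$. Hence the images of $u$ and $v$ in $X_{2i}$ are vertically
homotopic on $P_j$, and after a vertical homotopy they agree there.
Starting with $P_0=*$, we obtain the Claim after $k$ steps.

It follows that, if $Z$ has finite cone length, then each $\alpha$
admits $\beta=\beta(\alpha)$ such that \eqref{mono} holds for all
$u,v:Z\to X_\beta$. Indeed, if $f_\beta u=f_\beta v$, then $u$ and $v$
have representatives on some term $Z_\lambda$ of a shape system of $Z$
which satisfy the same equality, and $Z\to Z_\lambda$ factors through a
complex of cone length at most a fixed $k$.

1. Take $Z=X$, $u=p(X)_\beta$ and $v=s_\beta f$. We get
$p(X)_\alpha=p(X)^\beta_\alpha s_\beta f$, so $f$ is a strong
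monomorphism. Proposition \ref{criteria}d applies.

2. Take $Z=Y$. Then $t_\alpha=p(X)^\gamma_\alpha s_\gamma$ does not
depend on $\gamma\ge\beta(\alpha)$. The $t_\alpha$ therefore define a
morphism $t:Y\to X$ with $ft=\mathrm{id}_Y$. Since $ftf=f$ and $f$ is a
monomorphism of $Sh$, also $tf=\mathrm{id}_X$.
\end{proof}

Two questions remain open. The first is part of
\cite[Problem 9.9]{DR2}.

\begin{Problem}
Is the shape category of pointed metric continua balanced?
\end{Problem}

\begin{Problem}
Is every bimorphism of $Sh$ with a movable target an isomorphism?
\end{Problem}

\end{document}
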